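# A short elementary proof of the asymptotic number of 3-SAT functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilinca and Kahn proved that the number of 3-SAT functions of $n$ variables, and even the number of irredundant 3-SAT formulas, is asymptotic to $2^{n+\binom n3}$. The known proofs use hypergraph regularity or the hypergraph container theorem, followed by a long stability argument. We give a short self-contained proof whose only tools are the union bound and the Cauchy–Schwarz inequality.

## 1. Introduction

Let $V$ be a set of $n$ Boolean variables. A *clause* is a conjunction $xyz$ of three literals on three distinct variables, which form its *support*. A *formula* is a set of clauses, and the disjunction of its clauses is a *3-SAT function*.

A *witness* for a clause of a formula is an assignment satisfying that clause and no other. A formula is *irredundant* if each of its clauses has a witness, and *redundant* otherwise. Let $G(n)$ be the number of 3-SAT functions and $I(n)$ the number of irredundant formulas. A smallest formula for a given function is irredundant, so $G(n)\le I(n)$.

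**Theorem.** *There is a constant $\gamma>0$ such that both $G(n)$ and $I(n)$ equal*
$$\bigl(1+O(2^{-\gamma n})\bigr)\,2^{n+\binom n3}.$$

This is the main result of Ilinca and Kahn [9, Theorems 1.1 and 1.2], including the exponential error term that their proof gives.

**Previous work.** Bollobás, Brightwell and Leader [5] posed the problem of counting $k$-SAT functions. The case $k=2$ was settled by Allen [1] and reproved by Ilinca and Kahn [8]. The proof for $k=3$ in [9] uses the Frankl–Rödl hypergraph regularity lemma and excludes ten configurations one by one. It ends with a six-step recursion that uses Shearer's lemma and a graph orientation lemma.

The simplest previous proof I know is that of Dong, Mani and Zhao [6], extended to every fixed $k$ by Balogh, Dong, Lidický, Mani and Zhao [3]. It combines the hypergraph container theorem [4, 10], a Turán theorem for partially directed hypergraphs, and a stability argument extending the recursion of [9].

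**What is new.** The contribution is the proof, which is for $k=3$ and quotes no external theorem. There are three simplifications.

1. A single maximization (Lemma 1) replaces regularity and the container theorem. It also supplies the pseudorandomness needed for the exact count.
2. The extremal problem and its stability come from one inequality on five variables and its equality case (Lemma 3).
3. The final recursion is replaced by the deletion of one variable (Section 4) and a maximal packing (Section 5).

**Borrowed ideas.** Counting irredundant formulas, passing to witnesses with few ones, and inducting by deleting variables all come from [9]. So do the small redundant patterns in Sections 4 and 5. Our two obstructions and the use of five variables have counterparts in [9, Sections 5 and 6]. Detecting obstructions in a blow-up follows [6, 3], and forcing blow-ups by convexity goes back to Erdős [7]. The clause-by-clause replacement in Lemma 2 is the usual way to prove a counting lemma. The maximization in Lemma 1 is in the spirit of the passage to a spread subfamily in [2].

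## 2. Plan of the proof

Throughout, $n$ is large, implied constants are absolute, and logarithms are to base 2. Put
$$\delta=n^{-1/500},\qquad \varepsilon=\delta^{25}=n^{-1/20}.$$
There are $8\binom n3<2n^3$ clauses, so there are at most $(2n^3)^s$ sets of at most $s$ clauses. We use this bound freely, together with $\delta\log n\to0$.

To *flip* a variable $v$ is to interchange $v$ and $\bar v$ everywhere. A *flip of a formula* is the result of flipping some set of variables. Irredundancy is preserved by flipping, by renaming variables, and by passing to a subformula. A clause is *positive* if it has no negated variable.

Given three sets $P_1,P_2,P_3$ of ordered pairs of literals, the set of all clauses $xyz$ with
$$(x,y)\in P_1,\qquad (x,z)\in P_2,\qquad (y,z)\in P_3$$
is called a *triad*. There are at most $2^{12n^2}$ triads, and flips permute them.

Call an irredundant formula

- *rich* if it meets every triad that consists of positive clauses and has size at least $\delta^{12}n^3$;
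- *nearly positive* if every witness has at most $\delta n$ ones and every negative literal lies in at most $\delta^2n^2$ clauses.

**Proposition A.** *Fewer than $2^{\binom n3}$ irredundant formulas have no rich flip.*

**Proposition B.** *At most $2^{\binom{n-1}2-2n}\,I(n-1)$ rich formulas have no nearly positive flip.*

**Proposition C.** *There are at most $(1+2^{-\Omega(n)})\,2^{\binom n3}$ nearly positive formulas.*

**Proof of the Theorem.** A formula has at most $2^n$ flips, so the propositions give
$$I(n)\le 2^{\binom n3}+2^{\binom{n-1}2-n}I(n-1)+(1+2^{-\Omega(n)})\,2^{n+\binom n3}.$$
For $r_n=I(n)/2^{n+\binom n3}$ this says
$$r_n\le 1+2^{-\Omega(n)}+2^{-n-1}r_{n-1}.$$
Hence $(r_n)$ is bounded, and the same inequality then gives $r_n\le1+2^{-\Omega(n)}$.

For the lower bound, take a set of positive clauses using every variable, and flip any set of variables. The resulting function depends on every variable and is decreasing in exactly the flipped ones. Once the flips are undone, its minimal satisfying assignments recover the clauses. These functions are therefore distinct, and
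$$I(n)\ge G(n)\ge 2^n\Bigl(2^{\binom n3}-n2^{\binom{n-1}3}\Bigr).\qquad\blacksquare$$

## 3. Proof of Proposition A

We place a large part of any given family inside one formula $K$, in such a way that some member of the family is spread throughout $K$.

**Lemma 1.** *For every nonempty family $\mathcal F$ of formulas, there are a formula $K$ and a member $F\in\mathcal F$ with $F\subseteq K$ such that*

(a) *at least $2^{-2\varepsilon n^3}|\mathcal F|$ members of $\mathcal F$ are subsets of $K$;*

(b) *$|K\cap A|\le\varepsilon^{-2}\bigl(|F\cap A|+n^2\bigr)$ for every triad $A$.*

**Proof.** Let $f(K)$ be the number of members of $\mathcal F$ contained in $K$. Choose $K$ to maximize $f(K)2^{-\varepsilon|K|}$. Comparison with the set of all clauses gives (a).

Choose $F$ uniformly among the members of $\mathcal F$ contained in $K$. By maximality, every $D\subseteq K$ satisfies
$$\Pr(F\cap D=\emptyset)=\frac{f(K\setminus D)}{f(K)}\le2^{-\varepsilon|D|}.$$
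Fix a triad $A$ and put $\ell=|K\cap A|$. If (b) fails for $A$, then $\ell>n^2/\varepsilon^2$ and $|F\cap A|<\varepsilon^2\ell$. Summing over the possible sets $F\cap A$ shows that this has probability at most
$$(2n^3)^{\varepsilon^2\ell}\,2^{-\varepsilon(1-\varepsilon^2)\ell}\le2^{-\varepsilon\ell/2}\le2^{-n^2/(2\varepsilon)}.$$
There are at most $2^{12n^2}$ triads, so some $F$ satisfies (b) for all of them. $\blacksquare$

An *obstruction* is a formula of one of the following two types, where $a,b,c,d$ are distinct variables.

- **Type 1:** two clauses with support $\{a,b,c\}$ that differ in at least two signs.
- **Type 2:** three clauses with supports $\{a,b,c\}$, $\{a,b,d\}$, $\{a,c,d\}$, where $d$ has opposite signs in the last two.

**Lemma 2.** *If $F$ is irredundant and $F,K$ satisfy Lemma 1(b), then $K$ contains $O(\varepsilon n^3)$ obstructions of type 1 and $O(\varepsilon n^4)$ of type 2.*

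**Proof.** For a formula $J$, let $\phi$ be a uniformly random map from its variables to $V$. Let $p(J)$ be the probability that $\phi$, keeping signs, sends every clause of $J$ to a clause of $K$. Up to renaming there are boundedly many obstructions $Q$, so it suffices to prove $p(Q)=O(\varepsilon)$ for each.

*Step 1. If $J=\{C_1,\dots,C_s\}$ is redundant, $s\le6$, and the $C_i$ have distinct supports, then $p(J)=O(\varepsilon^8)$.*

Let $p_i$ be the probability that $\phi$ is injective, sends $C_1,\dots,C_i$ into $K$, and sends $C_{i+1},\dots,C_s$ into $F$. Since $F$ is irredundant, $p_0=0$.

The events defining $p_{i-1}$ and $p_i$ differ only in the requirement on $C_i$. Condition on the values of $\phi$ outside the support of $C_i$. Each other clause involves at most two of the three remaining variables, and injectivity is also a condition on pairs. So the clauses $\phi(C_i)$ permitted by the common requirements form a triad $A$.

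Each clause of $A$ arises from between one and six permitted choices of the three remaining values. The conditional probabilities of the two events are thus at least $|F\cap A|/n^3$ and at most $6|K\cap A|/n^3$, respectively. Applying (b) and averaging gives
$$p_i\le6\varepsilon^{-2}(p_{i-1}+1/n).$$
Therefore $p(J)\le p_s+O(1/n)=O(\varepsilon^{-12}/n)=O(\varepsilon^8)$.

*Step 2. For each obstruction $Q$ there is such a $J$ with $p(Q)^8\le p(J)$.*

To *duplicate* a variable $v$, add a new variable $v'$ and, for each clause involving $v$, a copy with $v'$ in its place. Given the images of the other variables, the requirements on $\phi(v)$ and $\phi(v')$ are independent and equally likely. By Cauchy–Schwarz, duplication therefore changes $p$ to at least $p^2$. Duplicating $a,b,c$ in turn produces a formula $Q^*$ with $p(Q^*)\ge p(Q)^8$.

It remains to find $J$ inside $Q^*$. Flips preserve redundancy and supports, so for this purpose we may assume that the first clause of $Q$ is $abc$. Let $J$ consist of
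$$abc,\quad a'bc,\quad ab'c,\quad abc',$$
together with the other one or two clauses of $Q$, in which $\bar a,\bar b,\bar c$ are replaced by $\bar a',\bar b',\bar c'$ and all other literals are kept. The supports are distinct: in type 1 the added clause has at least two primed variables, and in type 2 both added clauses involve $d$ but only one involves $b$ or $b'$.

A witness for $abc$ in $J$ would have $a=b=c=1$ and $a'=b'=c'=0$. In type 1 it would then satisfy the added clause. In type 2 it would satisfy one of the two added clauses, according to the value of $d$. So $J$ is redundant. $\blacksquare$

For a triple $e$ of variables, let $k_e$ be the number of clauses of $K$ with support $e$. Call $e$ *empty* if $k_e=0$. Call a set of five variables *perfect* if the clauses of $K$ on it are, after a flip, exactly its ten positive clauses.

**Lemma 3.** *If $K$ has no obstruction on a set $S$ of five variables, then*
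$$\prod_{e\in\binom S3}(1+k_e)\le2^{10},$$
*with equality only if $S$ is perfect.*

**Proof.** Any two clauses on the same triple differ in exactly one sign. Three sign vectors cannot pairwise do so, hence $k_e\le2$. Suppose $S$ has $\nu$ empty triples and $\beta$ triples with $k_e=2$. The product is then $2^{10-\nu}(3/2)^\beta$.

We claim that $\beta\le3\nu/2$. This is clear if $\nu\ge4$, since $\beta+\nu\le10$. So let $\nu\le3$, and let $M$ be the graph on $S$ whose $\nu$ edges are the complements of the empty triples.

Suppose $\{a,b,d\}$ carries two clauses, differing at $d$, and let $x,y$ be the other two variables. As there is no obstruction of type 2, either $\{a,b,x\}$ is empty, or both $\{a,d,x\}$ and $\{b,d,x\}$ are empty. That is, $y$ is adjacent in $M$ to $d$ or to both $a$ and $b$. The same holds for $x$. Since $\nu\le3$, there are two possibilities:

- $x$ and $y$ are the ends of a two-edge path in $M$;
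- $M$ consists of a two-edge path centred at one of $x,y$ and a disjoint edge containing the other.

At most $\binom\nu2\le\nu$ pairs $\{x,y\}$ are of the first kind. If the second kind occurs, then $\nu=3$, and $M$ has one pair of the first kind and two of the second. In either case $\beta\le\nu$, proving the claim.

The product is therefore at most $2^{10}(27/32)^{\nu/2}$. If it equals $2^{10}$, then $\nu=\beta=0$. In that case, as there is no obstruction of type 2, a variable $d$ has the same sign on any two triples $\{a,b,d\}$ and $\{a,c,d\}$. Any two triples containing $d$ are linked by at most two such steps. So each variable has a single sign, and $S$ is perfect. $\blacksquare$

**Proof of Proposition A.** Let $\mathcal F$ be any family of at least $2^{\binom n3}$ irredundant formulas, and take $K,F$ from Lemma 1. It suffices to show that $F$ has a rich flip.

We first count the irredundant subformulas of $K$. If such a formula contains a pair $xyz,\ xy\bar z$, then no third clause contains both literals $x,y$, since it would have no witness. So there are $O(n^2)$ such pairs, and they can be chosen in $2^{O(n^2\log n)}$ ways. Any other triple carrying several clauses supports an obstruction of type 1 in $K$, and by Lemma 2 there are only $O(\varepsilon n^3)$ such triples. Each remaining triple carries at most one clause. With Lemma 1(a), this gives
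$$2^{\binom n3-2\varepsilon n^3}\le2^{O(\varepsilon n^3)}\prod_e(1+k_e).$$

Thus the average of $\sum_{e\in\binom S3}\log(1+k_e)$ over all five-sets $S$ is at least $10-O(\varepsilon)$. This sum is always at most $10\log9$, and by Lemma 2 only an $O(\varepsilon)$ fraction of five-sets contain an obstruction. On the other five-sets, Lemma 3 shows that the sum is $10$ if $S$ is perfect and at most $\log1023$ if not. Hence only $O(\varepsilon n^5)$ five-sets are imperfect. In particular, only $O(\varepsilon n^3)$ triples are empty.

Let $\kappa(x)$ be the number of clauses of $K$ containing the literal $x$. Flip $K$ and $F$ together so that $\kappa(\bar v)\le\kappa(v)$ for all variables $v$. This preserves Lemma 1(b). A clause containing $v$ and a clause containing $\bar v$ together span either at most four variables or an imperfect five-set. Therefore
$$\sum_v\kappa(\bar v)^2\le\sum_v\kappa(v)\kappa(\bar v)=O(n^4+\varepsilon n^5)=O(\varepsilon n^5).$$
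By Cauchy–Schwarz, $\sum_v\kappa(\bar v)=O(\sqrt\varepsilon\,n^3)$. Together with the bound on empty triples, this shows that $K$ contains all but $O(\sqrt\varepsilon\,n^3)$ positive clauses.

Finally, if a triad $A$ of positive clauses is disjoint from $F$, then Lemma 1(b) gives
$$|A|\le \varepsilon^{-2}n^2+O(\sqrt\varepsilon\,n^3)=O(\delta^{12.5}n^3)<\delta^{12}n^3.$$
So the flipped $F$ is rich. $\blacksquare$

## 4. Proof of Proposition B

Here and in the next section we use two observations.

**(R)** The formula $\{abc,\ abu,\ ac\bar u\}$ is redundant, since an assignment satisfying the first clause satisfies one of the others.

**(W)** Suppose every witness of an irredundant formula has at most $s$ ones. Then for fixed literals $x,y$, the formula has at most $s+1$ clauses $xy\bar v$ with $v\in V$. Indeed, a witness for one of them must set $v=1$ for each of the others. Consequently, each variable occurs in $O((s+1)n)$ clauses that contain the negation of another variable.

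Let $F$ be rich. Given a witness for a clause $C$, let $Y$ be the set of variables outside the support of $C$ that it sets to 1. The positive clauses on $Y$ form a triad disjoint from $F$, so $\binom{|Y|}3<\delta^{12}n^3$. Thus
$$\text{every witness has }O(\delta^4n)\text{ ones.}\tag{1}$$

Fix a variable $u$, and define two graphs on $V\setminus\{u\}$ by
$$L^+=\{ab:uab\in F\},\qquad L^-=\{ab:\bar uab\in F\}.$$
Write $d^+$ and $d^-$ for their degrees. By (R), $F$ is disjoint from the triad of positive clauses $abc$ with $ab\in L^+$ and $ac\in L^-$. Richness gives
$$\sum_ad^+(a)d^-(a)\le6\delta^{12}n^3+n^2,$$
where $n^2$ accounts for the terms with $b=c$. By Cauchy–Schwarz,
$$\sum_a\min\{d^+(a),d^-(a)\}=O(\delta^6n^2).\tag{2}$$

Partition $V\setminus\{u\}$ into $S_u^+=\{a:d^+(a)\ge d^-(a)\}$ and its complement $S_u^-$. The sum in (2) bounds the number of edges of $L^+$ meeting $S_u^-$ plus the number of edges of $L^-$ meeting $S_u^+$. Combining this with (1) and (W), we find that all but $O(\delta^4n^2)$ clauses involving $u$ have the form
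$$uab\ \text{ with }a,b\in S_u^+,\qquad\text{or}\qquad\bar uab\ \text{ with }a,b\in S_u^-.\tag{3}$$

*Case 1: for some $u$, both parts have size at least $\delta^2n$.* The number of possible clauses of the form (3) is then
$$\binom{n-1}2-|S_u^+||S_u^-|\le\binom{n-1}2-\frac{\delta^2n^2}3.$$
Specify $F$ by choosing $u$, the partition, the exceptional clauses involving $u$, the clauses of the form (3), and the irredundant formula on $V\setminus\{u\}$. The number of formulas in this case is at most
$$n\,2^n\,(2n^3)^{O(\delta^4n^2)}\,2^{\binom{n-1}2-\delta^2n^2/3}\,I(n-1)\le2^{\binom{n-1}2-2n}I(n-1).$$

*Case 2: for every $u$, one part has size less than $\delta^2n$.* We show that $F$ has a nearly positive flip. By (3), for every $u$ one of the literals $u,\bar u$ lies in only $O(\delta^4n^2)$ clauses.

Let $U$ be the set of variables $u$ for which $\bar u$ lies in more than $\delta^2n^2$ clauses. For $u\in U$, the rare literal must be $u$. By (1) and (W), $F$ has $O(\delta^4n^3)$ non-positive clauses, so $|U|=O(\delta^2n)$.

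After we flip $U$, every negative literal lies in at most $\delta^2n^2$ clauses. Every witness then has at most $O(\delta^4n)+|U|\le\delta n$ ones, as required. $\blacksquare$

## 5. Proof of Proposition C

There are $2^{\binom n3}$ formulas with only positive clauses. To count the others, fix a nonempty set $N$ that is the set of non-positive clauses of some nearly positive formula. By the definition and (W):

- **(N1)** each negative literal lies in at most $\delta^2n^2$ clauses of $N$;
- **(N2)** for fixed variables $v,w$, there are $O(\delta n)$ clauses $\bar uvw$ in $N$;
- **(N3)** each variable occurs in $O(\delta n^2)$ clauses of $N$.

Call a set $X$ of at most four positive clauses *forbidden* if $N\cup X$ is redundant. Take a maximal collection of pairwise disjoint forbidden sets, let $T$ be its union, and put $t=|T|$. By maximality, $T$ meets every forbidden set.

The collection has at least $t/4$ members, and an irredundant formula with non-positive part $N$ contains none of them. So the number of such formulas is at most
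$$(15/16)^{t/4}\,2^{\binom n3}.\tag{4}$$

**Claim.** *We have $t\ge n/3$ and $|N|=O(\delta t)$.*

**Proof.** By (N3), $|N|=O(\delta n^3)$, so we may assume $t\le n^3/100$. Call a variable *heavy* if it lies in at least $n^2/10$ clauses of $T$. Call a pair of variables *heavy* if it lies in at least $n/3$ clauses of $T$. There are at most $30t/n^2\le0.3n$ heavy variables and at most $9t/n$ heavy pairs.

*Clauses with at least two negative literals.* Suppose $\bar u\bar vw$ or $\bar u\bar v\bar w$ is in $N$. Choose a variable $c\notin\{u,v,w\}$ that is not heavy. For every pair $\{a,b\}$ disjoint from $\{u,v,w,c\}$, the set
$$\{abu,\ abv,\ abw,\ abc\}$$
is forbidden: in the first case $abw$ would have no witness, and in the second $abc$ would have none.

Since $T$ meets all these sets, one of $u,v,w,c$ lies in at least $\frac14\binom{n-4}2\ge n^2/10$ clauses of $T$. Hence one of $u,v,w$ is heavy. By (N3), the number of clauses of this kind is at most $(30t/n^2)\cdot O(\delta n^2)=O(\delta t)$.

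*Clauses with one negative literal.* Suppose $\bar uvw\in N$. By (R), the set $\{avw,auv\}$ is forbidden for each of the $n-3$ other variables $a$. So $vw$ or $uv$ is heavy. By symmetry, $vw$ or $uw$ is heavy.

By (N2), the number of such clauses with $vw$ heavy is at most $(9t/n)\cdot O(\delta n)=O(\delta t)$. In the remaining ones, both $uv$ and $uw$ are heavy. Let $h_u$ be the number of heavy pairs containing $u$. By (N1), the number of these remaining clauses is at most
$$\sum_u\min\{h_u^2,\ \delta^2n^2\}\le\delta n\sum_uh_u\le18\,\delta t.$$

This proves $|N|=O(\delta t)$. Since $N\ne\emptyset$, the argument also shows that some variable or pair is heavy, so $t\ge n/3$. $\blacksquare$

By the Claim, $t=\Omega(n+|N|/\delta)$. There are at most $(2n^3)^m$ choices of $N$ with $|N|=m$. Summing (4), the number of nearly positive formulas having a non-positive clause is at most
$$2^{\binom n3}\sum_{m\ge1}(2n^3)^m\,2^{-\Omega(n+m/\delta)}\le2^{\binom n3-\Omega(n)},$$
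because $\delta\log n\to0$. This proves Proposition C and completes the proof of the Theorem. $\blacksquare$

## References

[1] P. Allen, Almost every 2-SAT function is unate, *Israel J. Math.* 161 (2007), 311–346.

[2] R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, *Ann. of Math.* 194 (2021), 795–815.

[3] J. Balogh, D. Dong, B. Lidický, N. Mani and Y. Zhao, Nearly all $k$-SAT functions are unate, *Proc. STOC 2023*; arXiv:2209.04894.

[4] J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, *J. Amer. Math. Soc.* 28 (2015), 669–709.

[5] B. Bollobás, G. Brightwell and I. Leader, The number of 2-SAT functions, *Israel J. Math.* 133 (2003), 45–60.

[6] D. Dong, N. Mani and Y. Zhao, Enumerating $k$-SAT functions, *Proc. SODA 2022*; arXiv:2107.09233.

[7] P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964), 183–190.

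[8] L. Ilinca and J. Kahn, On the number of 2-SAT functions, *Combin. Probab. Comput.* 18 (2009), 749–764.

[9] L. Ilinca and J. Kahn, The number of 3-SAT functions, *Israel J. Math.* 192 (2012), 869–919; arXiv:1005.2861.

[10] D. Saxton and A. Thomason, Hypergraph containers, *Invent. Math.* 201 (2015), 925–992.
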